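\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\supp}{supp}
\newcommand{\HN}{\mathcal{HN}}
\newcommand{\Baire}{\omega^\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{{\restriction}}

\title{Haar-positive sets without Haar-positive closed subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elekes, Po\'or and Vidny\'anszky proved that a non-Haar-null analytic subset of $\Z^\omega$ always has a non-Haar-null closed subset. We show that this fails in every infinite-dimensional separable Banach space. Each such space contains a non-Haar-null $G_\delta$ set whose closed subsets are all Haar-null, and a prevalent analytic set whose Borel subsets are all Haar-null. Moreover, its closed Haar-null sets form a $\mathbf{\Sigma}^1_2$-complete family. In the positive direction, we extend their theorem to countable products of locally compact groups, closed subgroups of countable products of countable groups, nuclear Fr\'echet spaces, and $S_\infty$.
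\end{abstract}

\maketitle

Haar measure exists only on locally compact groups, but its null sets have an analogue in all Polish groups. This analogue is due to Christensen \cite{chr}, and it was rediscovered by Hunt, Sauer and Yorke \cite{hsy}.

\begin{definition}
A subset $S$ of a Polish group $G$ is \emph{Haar-null}, written $S\in\HN$, if it is contained in a universally measurable set $U$ for which some Borel probability measure $\mu$ satisfies $\mu(gUh)=0$ for all $g,h\in G$. We then call $\mu$ a \emph{witness} for $S$. A set is \emph{prevalent} if its complement is Haar-null.
\end{definition}

We refer to \cite{survey} for the general theory. Outer regularity is known to fail in every non-locally-compact abelian Polish group. Although analytic Haar-null sets have Borel Haar-null hulls by a theorem of Solecki \cite{sol96}, Elekes and Vidny\'anszky \cite{ev} found Borel Haar-null sets without $\mathbf{\Pi}^0_\xi$ Haar-null hulls, for each $\xi<\omega_1$, and coanalytic Haar-null sets without Borel Haar-null hulls. In contrast, Elekes, Po\'or and Vidny\'anszky \cite{epv} established a form of inner regularity for one group: in $\Z^\omega$, every non-Haar-null analytic set has a non-Haar-null closed subset.

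One would like to have this theorem for all Polish groups, or at least for the abelian ones. Our main result says that it is false already in Hilbert space. Among separable Banach spaces it holds only in finite dimension, where it follows from the regularity of Lebesgue measure.

\begin{theorem}\label{t:main}
Every infinite-dimensional separable Banach space contains
\begin{enumerate}
\item a non-Haar-null $G_\delta$ set all of whose closed subsets are Haar-null;
\item for each $1\le\xi<\omega_1$, a prevalent Borel set all of whose $\mathbf{\Pi}^0_\xi$ subsets are Haar-null;
\item a prevalent analytic set all of whose coanalytic subsets, and in particular all of whose Borel subsets, are Haar-null.
\end{enumerate}
\end{theorem}

The complexity in (1) is optimal, because a non-Haar-null $F_\sigma$ set has a non-Haar-null closed subset. Taking complements in (2) and (3) strengthens the results of \cite{ev} for Banach spaces: the hulls in question are not merely non-Haar-null, but prevalent.

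The theorem of \cite{epv} does, however, extend well beyond $\Z^\omega$, and neither commutativity, nor amenability, nor an invariant metric is necessary.

\begin{theorem}\label{t:positive}
Let $G$ be one of the following:
\begin{enumerate}
\item[(a)] a countable product of locally compact Polish groups;
\item[(b)] a closed subgroup of a countable product of countable discrete groups;
\item[(c)] a nuclear Fr\'echet space;
\item[(d)] the group $S_\infty$ of all permutations of $\omega$.
\end{enumerate}
Then every non-Haar-null analytic subset of $G$ has a non-Haar-null closed subset.
\end{theorem}

The two theorems do not decide every group. We do not have a characterization of the Polish groups with this property, even among the abelian ones.

The new ingredient in Theorem \ref{t:main} is a coding lemma. It attaches a countable list of reals to each point of the space, in such a way that every given real occurs on the list of a prevalent set of points. We combine it with a diagonal argument, using universal sets and uniformization, which is modelled on \cite{ev}. The proof of Theorem \ref{t:positive} follows the strategy of \cite{epv}: the problem is reduced to a theorem of Brendle, Hjorth and Spinas \cite{bhs} on dominating sets. The additional work lies in replacing the special witnesses of $\Z^\omega$ by a two-sided smoothing argument.

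The coding lemma has two further consequences for an infinite-dimensional separable Banach space. Its closed Haar-null sets form a $\mathbf{\Sigma}^1_2$-complete family, whereas in $\Z^\omega$ they form a $\mathbf{\Delta}^1_2$ family \cite{epv}. Also, provably in ZFC, the space is a union of $\aleph_1$ Haar-null sets, and all its subsets of size less than $\mathfrak c$ are Haar-null.

\section{Preliminaries and basic facts}

Our descriptive set theoretic notation is that of \cite{kechris}. In particular, $\mathcal K(X)$ is the hyperspace of compact subsets of $X$, and $\mathcal F(X)$ is the Effros Borel space of closed subsets. The symbol $\proj$ denotes projection to the first coordinate. Banach spaces are taken over the reals. For probability measures we put $\tv(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|$, where $B$ ranges over the Borel sets.

The Haar-null sets form a proper $\sigma$-ideal, and in a locally compact group they are the sets of Haar measure zero (see \cite{survey}). By restricting and normalizing, a witness can be taken to have compact support. If $Y$ is a closed subspace of a separable Banach space $X$, then the preimage in $X$ of a Haar-null subset of $X/Y$ is Haar-null, since a witness can be lifted along a Borel section.

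The Jankov--von Neumann theorem and Lusin's theorem give the following standard fact (compare \cite[Fact 1.1]{epv}).

\begin{fact}\label{f:inner}
Let $\mu$ be a Borel probability measure on a Polish space $X$, and let $F\subset X\times\Baire$ be closed. Then $\mu(\proj F)=\sup\{\mu(\proj K):K\in\mathcal K(F)\}$.
\end{fact}

For $z,z'\in\Baire$, we write $z\le z'$ if $z(n)\le z'(n)$ for all $n$, and $z\le^*z'$ if this holds for all but finitely many $n$. A set is \emph{dominating} if it is cofinal in $\le^*$. The non-dominating sets form a $\sigma$-ideal.

\begin{fact}[\cite{bhs}]\label{f:bhs}
Every analytic dominating subset of $\Baire$ has a dominating subset that is closed in $\Baire$.
\end{fact}

A map $f:X\to\Baire$ is \emph{upper semicontinuous} if all the sets $\{x:f(x)(n)\ge i\}$ are closed. In that case, if $x_i\to x$, then for each $n$ we have $f(x_i)(n)\le f(x)(n)$ for all large $i$.

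The only input from the geometry of Banach spaces is the next fact.

\begin{fact}\label{f:dvor}
Let $X$ be an infinite-dimensional Banach space and let $I$ be a finite set. There are $v_i\in X$ and $\phi_i\in X^*$, for $i\in I$, such that $\|v_i\|\le2$, $\phi_i(v_j)=\delta_{ij}$, and
\[
\sum_{i\in I}\phi_i(x)^2\le\|x\|^2\qquad(x\in X).
\]
\end{fact}

\begin{proof}
By Dvoretzky's theorem \cite{dvor}, applied to $X^*$, there is a linear map $J:\ell_2(I)\to X^*$ with $\frac23\|a\|_2\le\|Ja\|\le\|a\|_2$. Put $\phi_i=Je_i$ and $Qx=(\phi_i(x))_{i\in I}$. Then $\|Qx\|_2\le\|x\|$. The image under $Q$ of the unit ball is convex and has support function $a\mapsto\|Ja\|$, so it contains the open ball of radius $2/3$. Hence $e_i=Qv_i$ for some $v_i$ of norm at most $2$.
\end{proof}

\section{The coding lemma}

We encode a real $p$ in a random series so that $p$ survives the addition of any fixed vector $x$. The $k$-th term carries the bit $p(k)$ and a random key, which tells us where to look for the next term. The vector $x$ can obscure only a small proportion of the keys. The use of random keys against an adversary is familiar from the theory of arbitrarily varying channels \cite{ahlswede}, although no result of that theory is needed.

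\begin{lemma}\label{l:coding}
Let $X$ be an infinite-dimensional separable Banach space. There are closed sets $D_j\subset X$ and continuous maps $\pi_j:D_j\to2^\omega$, for $j\in\omega$, with the following property. If
\[
\Lambda(w)=\{\pi_j(w):j\in\omega,\ w\in D_j\},
\]
then for every $p\in2^\omega$ the $G_\delta$ set $N_p=\{w\in X:p\notin\Lambda(w)\}$ is Haar-null.
\end{lemma}

\begin{proof}
For $k\in\omega$, let $S_k$ be a set of size $200^k$. Apply Fact \ref{f:dvor} to the index set $S_k\times S_{k+1}\times2$, and denote the resulting vectors and functionals by $v^k_{a,t,i}$ and $\phi^k_{a,t,i}$. On the compact space $\Omega=\prod_kS_k\times2^\omega$ define the continuous map
\[
y(s,p)=\sum_{k\in\omega}10^{-k}\,v^k_{s_k,s_{k+1},p(k)}.
\]
Let $R_n$ be the set of those $(w,s,p)\in X\times\Omega$ for which
\begin{equation}\label{e:R}
\big|\phi^k_{s_k,t,i}\big(w-y(s,p)\big)\big|\le\tfrac14\,10^{-k}
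\end{equation}
for all $k\ge n$ and all $(t,i)\in S_{k+1}\times2$. This set is closed.

Suppose that $(w,s,p)$ and $(w,s',p')$ belong to $R_n$, that $s\res(n+1)=s'\res(n+1)$, and that $p\res n=p'\res n$. We claim that $(s,p)=(s',p')$. If not, take the least $k$ with $(s_{k+1},p(k))\ne(s'_{k+1},p'(k))$. Then $k\ge n$, $s_k=s'_k$, and the two series have the same terms before the $k$-th one. The functional $\phi=\phi^k_{s_k,s_{k+1},p(k)}$ has norm at most $1$, so
\[
\phi\big(y(s,p)-y(s',p')\big)\ge10^{-k}-4\sum_{l>k}10^{-l}=\tfrac59\,10^{-k}.
\]
But \eqref{e:R}, applied to both triples, bounds the left side by $\frac12\,10^{-k}$. This proves the claim.

Thus, once $n$, $s\res(n+1)$ and $p\res n$ are prescribed, the corresponding part of $R_n$ is the closed graph of a partial function from $X$ to $\Omega$. As $\Omega$ is compact, this function is continuous and has closed domain. Compose these countably many functions with the projection $\Omega\to2^\omega$, and enumerate the results as $\pi_j:D_j\to2^\omega$. By construction,
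\[
(w,s,p)\in\bigcup_nR_n\implies p\in\Lambda(w).
\]

Now fix $p$. Choose the $s_k\in S_k$ independently and uniformly, and let $\mu_p$ be the distribution of $y(s,p)$. Given $x\in X$, put
\[
B_k=\big\{a\in S_k:|\phi^k_{a,t,i}(x)|>\tfrac14\,10^{-k}\text{ for some }t,i\big\}.
\]
By Fact \ref{f:dvor} we have $|B_k|\le16\cdot100^k\|x\|^2$. So $s_k\in B_k$ with probability at most $16\|x\|^22^{-k}$. By the Borel--Cantelli lemma, almost surely there is an $n$ such that $s_k\notin B_k$ for all $k\ge n$. This says precisely that $(x+y(s,p),s,p)\in R_n$. Therefore $\mu_p(N_p-x)=0$ for every $x$.
\end{proof}

\begin{corollary}
Let $X$ be an infinite-dimensional separable Banach space. Then $X$ is the union of $\aleph_1$ Haar-null $G_\delta$ sets, and every subset of $X$ of size less than $\mathfrak c$ is contained in a Haar-null $G_\delta$ set.
\end{corollary}

\begin{proof}
The lists $\Lambda(w)$ are countable. Hence any uncountably many of the sets $N_p$ cover $X$. If $|S|<\mathfrak c$, then some $p$ lies outside $\bigcup_{w\in S}\Lambda(w)$, and $S\subset N_p$.
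\end{proof}

In other words, $\operatorname{cov}(\HN)=\aleph_1$ and $\operatorname{non}(\HN)=\mathfrak c$. For $\Z^\omega$ these cardinals are $\min\{\mathfrak b,\operatorname{cov}(\mathcal N)\}$ and $\max\{\mathfrak d,\operatorname{non}(\mathcal N)\}$, where $\mathcal N$ is the Lebesgue null ideal; see Banakh \cite{banakh} and Elekes and Po\'or \cite{ep}.

\section{Complexity estimation}

Solecki \cite{sol01} showed that the family of closed Haar-null sets is not Borel in any non-locally-compact Polish group with an invariant metric. In Banach spaces the coding lemma determines its complexity exactly.

\begin{theorem}\label{t:complexity}
Let $X$ be an infinite-dimensional separable Banach space. Then $\{C\in\mathcal F(X):C\in\HN\}$ is $\mathbf{\Sigma}^1_2$-complete with respect to Borel reductions. In particular, it is not $\mathbf{\Delta}^1_2$.
\end{theorem}

\begin{proof}
The map $(C,\mu,x)\mapsto\mu(C+x)$ is Borel by \cite[17.25]{kechris}, so the family is $\mathbf{\Sigma}^1_2$. Let $H\subset2^\omega$ be an arbitrary $\mathbf{\Sigma}^1_2$ set, and write $H=\proj Q$ with $Q\subset2^\omega\times2^\omega$ coanalytic.

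Choose a closed subspace $Y\subset X$ such that both $Y$ and $X/Y$ are infinite-dimensional, and let $q:X\to X/Y$ be the quotient map. Apply Lemma \ref{l:coding} to $X/Y$. The set
\[
A=\{(a,w)\in2^\omega\times X/Y:(a,p)\notin Q\text{ for all }p\in\Lambda(w)\}
\]
is analytic. If $a\notin H$, then $A_a=X/Y$. If $(a,p)\in Q$, then $A_a\subset N_p$. So $A_a$ is Haar-null exactly when $a\in H$.

Next we replace the sets $A_a$ by closed subsets of $X$. Fix a dense sequence $(u_i)$ in $X$, and define an upper semicontinuous map by
\[
f(x)(n)=\min\{i:\|x-u_i\|<10^{-n}\}.
\]
We claim that for every compact $K\subset X$ and every $z\in\Baire$ there is a $t\in Y$ such that $f\ge z$ on $K+t$. By Riesz's lemma, the closed ball of radius $5\cdot10^{-n}$ in $Y$ contains an infinite set with mutual distances at least $4.5\cdot10^{-n}$. So we can inductively choose $t_n$ in this ball at distance at least $2\cdot10^{-n}$ from every point of the compact set
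\[
\{u_i-x-t_0-\dots-t_{n-1}:i<z(n),\ x\in K\}.
\]
For $t=\sum_nt_n$, $x\in K$ and $i<z(n)$, we obtain $\|x+t-u_i\|\ge(2-\frac59)10^{-n}$. This proves the claim.

Let $F\subset2^\omega\times X/Y\times\Baire$ be a closed set projecting onto $A$, and put
\[
C=\{(a,x)\in2^\omega\times X:(a,q(x),r)\in F\text{ for some }r\le f(x)\}.
\]
If $x_i\to x$ and $r_i\le f(x_i)$, then a subsequence of $(r_i)$ converges to some $r\le f(x)$. Hence $C$ is closed. If $a\in H$, then $C_a\subset q^{-1}(A_a)$ is Haar-null. Suppose that $a\notin H$, and let $\mu$ be a probability measure on $X$. By Fact \ref{f:inner}, there are a compact $K\subset X$ with $\mu(K)>0$ and a $z\in\Baire$ such that each $x\in K$ has some $r\le z$ with $(a,q(x),r)\in F$. By the claim, $K+t\subset C_a$ for some $t\in Y$. So $C_a\notin\HN$.

Finally, we add countable sets to make the dependence on $a$ Borel. For each $n$, take a countable, locally finite cover $\mathcal V_n$ of $X$ by nonempty open sets of diameter at most $2^{-n}$, and pick points $x_V\in V$. Put
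\[
E_a=\{x_V:n\in\omega,\ V\in\mathcal V_n,\ ([a\res n]\times V)\cap C\ne\emptyset\}.
\]
Since the covers are locally finite and $C$ is closed, $\overline{E_a}=E_a\cup C_a$. As $E_a$ is countable, $\overline{E_a}\in\HN$ if and only if $a\in H$. For every open $O\subset X$, the set $\{a:\overline{E_a}\cap O\ne\emptyset\}$ is open. Thus $a\mapsto\overline{E_a}$ is the required Borel reduction.
\end{proof}

\section{The main result}

The idea is to read the list of a point as a list of codes for sets. From each vertical line we delete a small part that meets every set whose code is listed there, provided that this set meets the line at all. A set that avoids the deleted part can then live only over points that do not list its code.

\begin{proof}[Proof of Theorem \ref{t:main}]
Write the space as $X=X_0\times\R$, where $X_0$ is a closed hyperplane, and apply Lemma \ref{l:coding} to $X_0$. To prove (1), let $I=[0,1]$ and $\Gamma=\mathbf{\Pi}^0_1$. To prove (2) and (3), let $I=\R$, and let $\Gamma$ be $\mathbf{\Pi}^0_\xi$ and $\mathbf{\Pi}^1_1$, respectively. Fix a set $U\subset2^\omega\times X_0\times I$ in $\Gamma$ that is universal for the $\Gamma$ subsets of $X_0\times I$. The sets
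\[
F_j=\{(w,b)\in D_j\times I:(\pi_j(w),w,b)\in U\}
\]
belong to $\Gamma$. In each case we will choose sets $E_j\subset X_0\times I$ such that
\begin{equation}\label{e:meet}
(F_j)_w\ne\emptyset\implies(F_j)_w\cap(E_j)_w\ne\emptyset\qquad(w\in X_0),
\end{equation}
and we will put $A=(X_0\times I)\setminus\bigcup_jE_j$.

Condition \eqref{e:meet} already implies that every $\Gamma$ subset $C$ of $A$ is Haar-null. Indeed, let $C=U_p$. If $p=\pi_j(w)$, then $C_w=(F_j)_w$. This set is disjoint from $(E_j)_w$, so it is empty by \eqref{e:meet}. Hence $C$ is contained in the Haar-null $G_\delta$ set $N_p\times\R$. It remains to choose the $E_j$ so that $A$ is large and has the required complexity.

(1) Divide $[0,1]$ into $2^{j+2}$ closed intervals of equal length. Let $(E_j)_w$ be the leftmost of these intervals that meets $(F_j)_w$, and let it be empty if $(F_j)_w$ is empty. For each interval $J$, the set $\{w:(F_j)_w\cap J\ne\emptyset\}$ is closed, because $F_j$ is closed and $J$ is compact. Therefore $E_j$ is a finite union of differences of closed sets. So $E_j$ is $F_\sigma$, and $A$ is $G_\delta$.

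Every section $A_w$ has Lebesgue measure $|A_w|\ge1-\sum_j2^{-j-2}=\frac12$. Hence, for any probability measure $\mu$ on $X$, Fubini's theorem gives
\[
\int_\R\mu\big(A+(0,t)\big)\,dt=\int_X|A_w|\,d\mu(w,b)\ge\tfrac12 .
\]
Thus $A$ has no witness.

(2) The set $W_j=\{w:|(F_j)_w|>0\}$ is Borel. By the large section uniformization theorem \cite[18.7]{kechris}, the set $F_j\cap(W_j\times\R)$ has a Borel uniformization. Let $E_j$ be the union of this uniformization and $F_j\setminus(W_j\times\R)$. Then $E_j$ is Borel, satisfies \eqref{e:meet}, and has Lebesgue null sections. So Lebesgue measure on $\{0\}\times[0,1]$ is a witness for $\bigcup_jE_j$, and $A$ is a prevalent Borel set.

(3) By the Novikov--Kond\^o theorem \cite[36.14]{kechris}, $F_j$ has a coanalytic uniformization $E_j$. The set $\bigcup_jE_j$ is coanalytic, hence universally measurable, and it has countable sections. It is therefore Haar-null, with the same witness as in (2). So $A$ is a prevalent analytic set.
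\end{proof}

\section{Positive results}

We now turn to Theorem \ref{t:positive}. Let $G$ be a Polish group. For a probability measure $\lambda$ on $G\times G$ and $y\in G$, let $\lambda\cdot y$ be the distribution of $gyh$, where $(g,h)$ has distribution $\lambda$. If $y$ is itself random, with distribution $\theta$ and independent of $(g,h)$, we write $\lambda\cdot\theta$. We isolate two conditions on $G$.

\begin{enumerate}
\item[(A)] For every compact $L\subset G$ there is a $\lambda$ such that $y\mapsto\lambda\cdot y$ is $\tv$-continuous on $L$.
\item[(B)] There is an upper semicontinuous $f:G\to\Baire$ such that the set $\{y:z\le^*f(y)\}$ is prevalent for every $z\in\Baire$.
\end{enumerate}

Given $K,L\in\mathcal K(G)$, say that $K$ \emph{absorbs} $L$ if there are $\lambda$ and $c>0$ such that $(\lambda\cdot y)(K)\ge c$ for all $y\in L$. For fixed $c$, this is a closed condition on $(K,L,\lambda)$, since $(\lambda\cdot y)(K)$ is upper semicontinuous in $(K,y,\lambda)$. So absorption is an analytic relation. If $K$ absorbs $L$ and $\mu(L)=1$, then
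\[
\int\mu(g^{-1}Kh^{-1})\,d\lambda(g,h)=\int(\lambda\cdot y)(K)\,d\mu(y)>0,
\]
so $\mu$ is not a witness for $K$.

Fix a complete compatible metric on $G$ and a dense sequence $(u_i)$. For $z\in\Baire$ and $n\in\omega$, put
\[
L_{z,n}=\bigcap_{k\ge n}\bigcup_{i\le z(k)}\overline B(u_i,2^{-k}).
\]
These sets are compact, and they depend on $z$ in a Borel way by \cite[28.8]{kechris}. Every compact set lies in some $L_{z_0,0}$. If $z_0\le^*z$, then $L_{z_0,0}\subset L_{z,n}$ for some $n$.

\begin{lemma}\label{l:absorb}
Assume {\rm(A)}. Let $F\subset G\times\Baire$ be closed with $\proj F\notin\HN$, and let $L_n\subset G$ be compact for $n\in\omega$. Then there is a $K\in\mathcal K(F)$ such that $\proj K$ absorbs every $L_n$.
\end{lemma}

\begin{proof}
Each $L_n$ is covered by finitely many left translates of a compact set $M_n\subset\overline B(1,2^{-n})$. The set $L=\{1\}\cup\bigcup_nM_n$ is compact. A set that absorbs $L$ also absorbs every finite union of left translates of $L$, as one sees by translating and averaging $\lambda$. So it suffices to absorb $L$.

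Take $\lambda$ from (A). Let $\nu$ be the average of a finite $\frac14$-net of the $\tv$-compact set $\{\lambda\cdot y:y\in L\}$. Then there is a $\delta>0$ such that $\nu(B)<\delta$ implies $(\lambda\cdot y)(B)\le\frac12$ for all $y\in L$.

No normalized restriction of $\nu$ is a witness for $\proj F$. By exhaustion, countably many two-sided translates of $\proj F$ therefore cover $\nu$-almost all of $G$. By Fact \ref{f:inner}, there are $K\in\mathcal K(F)$ and $g_i,h_i\in G$, for $i<m$, such that
\[
\nu\Big(\bigcup_{i<m}g_i(\proj K)h_i\Big)>1-\delta.
\]
Let $\lambda'$ be the distribution of $(g_i^{-1}g,hh_i^{-1})$, where $(g,h)$ has distribution $\lambda$ and $i<m$ is uniform and independent of $(g,h)$. Then $(\lambda'\cdot y)(\proj K)\ge\frac1{2m}$ for all $y\in L$.
\end{proof}

The next proof adapts the main argument of \cite{epv}, including its device of storing the code of a compact set in a dominating real.

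\begin{proposition}\label{p:AB}
If $G$ satisfies {\rm(A)} and {\rm(B)}, then every non-Haar-null analytic subset of $G$ has a non-Haar-null closed subset.
\end{proposition}

\begin{proof}
Let the given set be $\proj F$, where $F\subset G\times\Baire$ is closed. Consider the closed sets
\[
G_{z,m}=\{y:f(y)(n)\ge z(n)\text{ for all }n\ge m\}.
\]
Let $R_m$ be the analytic set of those $(z,K)\in\Baire\times\mathcal K(F)$ for which $\proj K$ is contained in $G_{z,m}$ and absorbs $L_{z,n}$ for every $n$.

By (B), for each $z$ there is an $m$ with $G_{z,m}\cap\proj F\notin\HN$. Applying Lemma \ref{l:absorb} to $F\cap(G_{z,m}\times\Baire)$, we see that $\bigcup_m\proj R_m=\Baire$. So we may fix $m$ and $s\in\omega^m$ such that $\{z\in\proj R_m:s\subset z\}$ is dominating.

Let $P\subset2^\omega$ be homeomorphic to $\Baire$, and let $\kappa:P\to\mathcal K(F)$ be a continuous surjection. The set
\[
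D=\{2z+c:s\subset z,\ c\in P,\ (z,\kappa(c))\in R_m\}\subset\Baire
\]
is analytic and dominating. Note that $z$ and $c$ are continuous functions of $2z+c$. By Fact \ref{f:bhs}, $D$ has a closed dominating subset $D'$. Put
\[
C=\bigcup_{2z+c\in D'}\proj\kappa(c)\subset\proj F.
\]

To see that $C$ is closed, suppose that $y_i\to y$, where $y_i\in\proj\kappa(c_i)$ and $2z_i+c_i\in D'$. We have $z_i\res m=s$, and $z_i(n)\le f(y_i)(n)$ for $n\ge m$. By upper semicontinuity, $(z_i)$ is bounded in each coordinate. Along a subsequence, $2z_i+c_i$ therefore converges to some $2z+c\in D'$. Then $c\in P$ and $\kappa(c_i)\to\kappa(c)$, so $y\in\proj\kappa(c)\subset C$.

To see that $C\notin\HN$, let $\mu$ be a probability measure with compact support, say $\supp\mu\subset L_{z_0,0}$. Since $D'$ is dominating, it contains some $2z+c$ with $z_0\le^*z$. Then $\proj\kappa(c)$ absorbs $\supp\mu$, so $\mu$ is not a witness for $C$.
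\end{proof}

Two lemmas will be used to verify (A). The first one takes the place of amenability: it hides a group element at a random position in a long random word.

\begin{lemma}\label{l:insert}
Let $\rho$ be a probability measure on a Polish group. Let $a_1,\dots,a_m$ be independent with distribution $\rho$, let $j\in\{1,\dots,m\}$ be uniform and independent of them, and let $\lambda$ be the distribution of $(a_1\cdots a_{j-1},\,a_{j+1}\cdots a_m)$. Then every probability measure $\theta\le M\rho$ satisfies $\tv(\lambda\cdot\theta,\rho^{*m})\le\sqrt{M/m}$.
\end{lemma}

\begin{proof}
Put $\psi=d\theta/d\rho$. If $a_j$ is replaced by an independent sample from $\theta$, the resulting $m$-tuple has density $\frac1m\sum_i\psi(a_i)$ with respect to $\rho^m$. This density has mean $1$ and variance at most $M/m$. Now apply the Cauchy--Schwarz inequality and push forward under multiplication.
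\end{proof}

\begin{lemma}\label{l:tsi}
Let $G$ have a compatible two-sided invariant metric $d$. Suppose that for every $\eps>0$ there is a $\delta>0$ with the following property. For every finite $E\subset G$ there is a compactly supported probability measure $\lambda$ on $B(1,\eps)^2$ such that $\tv(\lambda\cdot x,\lambda\cdot y)\le\eps$ whenever $x,y\in E$ and $d(x,y)<\delta$. Then $G$ satisfies {\rm(A)}.
\end{lemma}

\begin{proof}
Recall that $d$ is automatically complete. Let $\delta_k$ correspond to $\eps=2^{-k}$, and assume that $\delta_k$ decreases to $0$. Start with $L_0=L$. Given the compact set $L_k$, choose a finite $E_k\subset L_k$ such that each point of $L_k$ is at distance less than $\delta_{k+1}/4$ from $E_k$. Let $\lambda_k$ be the measure provided for $E_k$ and $\eps=2^{-k}$, and put
\[
L_{k+1}=\{gyh:y\in L_k,\ (g,h)\in\supp\lambda_k\}.
\]
Let $\lambda$ be the distribution of $\lim_k(g_k\cdots g_0,\,h_0\cdots h_k)$, where the pairs $(g_k,h_k)$ are independent with distributions $\lambda_k$.

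Suppose that $x,y\in L_k$ and $d(x,y)<\delta_k/2$. Let $x',y'$ be their nearest points in $E_k$, with ties broken by a fixed order. Then $d(x',y')<\delta_k$. So two $\lambda_k$-distributed pairs $(g,h)$ and $(g',h')$ can be coupled so that $gx'h=g'y'h'$ with probability at least $1-2^{-k}$. On this event, invariance of $d$ gives $d(gxh,g'yh')<\delta_{k+1}/2$.

Now let $x,y\in L$ with $d(x,y)<\delta_n/2$. Apply the same random pairs to both points at the steps $k<n$, which preserves their distance. From then on use the couplings just described, continuing independently if one of them fails. With probability at least $1-2^{1-n}$ none fails, and then the two limits coincide. Hence $\tv(\lambda\cdot x,\lambda\cdot y)\le2^{1-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:positive}]
If $G$ is locally compact, the conclusion follows from the regularity of Haar measure. Otherwise we use Proposition \ref{p:AB}. We first check (A) in each of the four cases.

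(a) Let $H$ be a locally compact Polish group and let $L\subset H$ be compact and nonempty. Fix a compact neighbourhood $W$ of $1$. Let $\theta_y$ and $\rho$ be the normalized restrictions of left Haar measure to $yW$ and to $LW$, respectively. The map $y\mapsto\theta_y$ is $\tv$-continuous, and $\theta_y\le M\rho$ for all $y\in L$, for some constant $M$. Take $(g,h)$ as in Lemma \ref{l:insert}, and take an independent $b$ with distribution $\theta_1$. If $\lambda$ is the distribution of $(g,bh)$, then $y\mapsto\lambda\cdot y$ is $\tv$-continuous, and its range on $L$ has diameter at most $2\sqrt{M/m}$.

For a compact $L\subset\prod_nH_n$, choose such a measure $\lambda_n$ for the $n$-th projection of $L$, with diameter at most $2^{-n}$. The product $\lambda$ of these measures satisfies
\[
\tv(\lambda\cdot x,\lambda\cdot y)\le\sum_n\tv(\lambda_n\cdot x_n,\lambda_n\cdot y_n),
\]
and (A) follows by dominated convergence.

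(b) The group has an invariant metric, and the open normal subgroups form a base at $1$. We use Lemma \ref{l:tsi}. Choose an open normal subgroup $N$ and a $\delta>0$ with $B(1,\delta)\subset N\subset B(1,\eps)$.

Let $E'$ be a finite nonempty subset of a coset $Nu$. Apply Lemma \ref{l:insert} in $N$ to the uniform measure on $E'u^{-1}$, with $m$ large, and replace $(g,h)$ by $(g,u^{-1}hu)$. This gives a finitely supported $\lambda'$ on $N\times N$ such that all the measures $\lambda'\cdot y$, for $y\in E'$, are within $\eps/2$ of a single measure.

Given a finite $E$, treat the cosets that meet $E$ one after another, with independent random pairs. At each step, take for $E'$ the finite set of all points of the current coset that the previous steps can produce from $E$. Every step preserves each coset, and no step increases $\tv$. So the composition of the steps is as required.

(c) Again we use Lemma \ref{l:tsi}, with $\eps<1$. By nuclearity (see \cite[\S28]{mv}), there are continuous Hilbertian seminorms $p\le q$ such that $\{p\le1\}\subset B(0,\eps)$ and $\sum_ip(e_i)^2\le1$ for every finite $q$-orthonormal system $(e_i)$. Put $\sigma=\sqrt{\eps/5}$, and choose $\delta$ so that $d(x,y)<\delta$ implies $q(x-y)<\sigma^3$.

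Given a finite $E$, choose a Euclidean norm $q'\ge q$ on its linear span, so close to $q$ that $q'(x-y)<\sigma^3$ for all $x,y\in E$ with $d(x,y)<\delta$. Take a basis $(e_i)$ of the span that is $q'$-orthonormal and $q$-orthogonal. Then $\sum_ip(e_i)^2\le1$. Let $\gamma$ be the distribution of $\sigma\sum_i\xi_ie_i$, where the $\xi_i$ are independent standard Gaussians.

For the pairs $x,y$ in question, the translates of $\gamma$ by $x$ and by $y$ are at distance at most $q'(x-y)/\sigma<\sigma^2$. Also $\int p^2\,d\gamma\le\sigma^2$, so some compact subset of $\{p\le1\}$ has $\gamma$-measure at least $1-2\sigma^2$. Conditioning $\gamma$ on this set gives a measure $\gamma'$ whose corresponding translates are at distance at most $5\sigma^2=\eps$. Let $\lambda$ be the product of $\gamma'$ and the point mass at $0$.

(d) We use a uniform version of the known factorization of a permutation into two block permutations (see \cite{bs}). Given a compact $L\subset S_\infty$, choose $0=n_0<n_1<\cdots$ so that $y$ and $y^{-1}$ map $[0,n_k)$ into $[0,n_{k+1})$, for all $y\in L$ and all $k$. Let $K_1$ be the compact group of permutations preserving every $[0,n_{2k})$. Let $K_2$ be the compact group of those preserving every $[0,n_{2k+1})$.

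For $y\in L$ and $k\ge1$, the sets
\[
\{i<n_{2k}:y(i)\ge n_{2k}\}\quad\text{and}\quad\{i\ge n_{2k}:y(i)<n_{2k}\}
\]
have the same size and lie in $[n_{2k-1},n_{2k+1})$. Let $y_2\in K_2$ be an involution that exchanges them for every $k$ and fixes all other points. Then $yy_2\in K_1$, so $y\in K_1K_2$. If $\lambda$ is the product of the Haar measures of $K_1$ and $K_2$, it follows that $\lambda\cdot y$ is the same for all $y\in L$.

\smallskip
It remains to check (B) when $G$ is not locally compact. In each case we define $f$ and, given $z$, construct a random element $y$ such that
\begin{equation}\label{e:BC}
\sum_n\Pr\big(f(gyh)(n)<z(n)\big)<\infty\qquad(g,h\in G).
\end{equation}
The Borel--Cantelli lemma then yields (B).

(a) Infinitely many factors $H_{k_0},H_{k_1},\dots$ are non-compact. Cover each of them by an increasing sequence of relatively compact open sets, and let $f(y)(n)$ be the index of the first of these sets that contains $y_{k_n}$. We may choose the coordinates of $y$ independently. So it suffices to find, for a compact subset $C$ of a non-compact locally compact group $H$ and for $\eps>0$, a probability measure $\mu$ with $\mu(gCh)\le\eps$ for all $g,h\in H$.

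If $H$ is unimodular, normalize Haar measure on a compact set of sufficiently large measure. Otherwise, let $\Delta$ be the modular function, and choose $r\ge 1$ and $a\in H$ with $\Delta(C)\subset[1/r,r]$ and $\Delta(a)>r^2$. Each set $gCh$ contains at most one power of $a$, so the uniform measure on $\{a,\dots,a^m\}$ works for $m\ge1/\eps$.

(b), (c) Here the argument is of a standard kind; compare \cite{sol01,banakh}. Let $d$ be a two-sided invariant metric. No ball is totally bounded, so there are $\delta_n>0$ such that $B(1,2^{-n})$ contains an infinite $2\delta_n$-separated set. Put
\[
f(y)(n)=\min\{i:d(y,u_i)<\delta_n\}.
\]
Let $y=y_0y_1\cdots$, where the $y_n$ are independent and $y_n$ is uniform on $2^n(z(n)+1)$ points of the $n$-th separated set. When the other factors are fixed, $y_n\mapsto gyh$ is an isometry. Hence the $n$-th term of \eqref{e:BC} is at most $2^{-n}$.

(d) Put $f(y)(n)=\max_{i\le n}y(i)$. Choose pairwise disjoint finite sets $I_i$ of even numbers with $|I_i|>2\max_{n\le2i}z(n)$. Mark each $i\in\omega$ independently with probability $\frac12$, and send each marked $i$ to an independent uniform element of $I_i$. Almost surely infinitely many numbers are unmarked. Map them increasingly onto the infinitely many unused values. This defines a random permutation $y$.

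The event $f(gyh)(n)<z(n)$ says that $y(T)\subset S$, where $T=h(\{0,\dots,n\})$ and $S=g^{-1}([0,z(n)))$. At least $n/2$ elements $i$ of $T$ satisfy $i\ge n/2$. Each of these is marked and sent outside $S$ with probability at least $\frac14$, independently of the others. So the $n$-th term of \eqref{e:BC} is at most $(3/4)^{n/2}$.
\end{proof}

\begin{remark}
The complexity bound of \cite{epv} also extends to all groups satisfying (A), in contrast with Theorem \ref{t:complexity}. Let $F\subset\Baire\times G\times\Baire$ be closed. Let $Z$ be the analytic set of pairs $(x,z)$ such that the projection of some $K\in\mathcal K(F_x)$ absorbs every $L_{z,n}$. If $\proj F_x\notin\HN$, then $Z_x=\Baire$ by Lemma \ref{l:absorb}. If $\proj F_x$ has a witness supported on $L_{z_0,0}$, then no $z\in Z_x$ satisfies $z_0\le^*z$. By \cite[Fact 1.4]{epv}, the indices of the non-dominating sections of an analytic set form a $\mathbf{\Delta}^1_2$ set. Hence $\{x:\proj F_x\in\HN\}$ is $\mathbf{\Delta}^1_2$.
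\end{remark}

\end{document}
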